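# Equations and normality of symmetric matrix Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for any collection of northwest rank conditions on a generic symmetric matrix, the defining minors form a Gröbner basis for every antidiagonal term order. When the conditions describe a Borel orbit closure, the minors generate a prime ideal. This is the symmetric counterpart of the theorems of Fulton and Knutson–Miller, and it was conjectured by Hamaker, Marberg and Pawlowski. We then determine which of these varieties are normal. In particular, the closure of the $O_n$-orbit in the flag variety indexed by an involution $z$ is normal if and only if there is no $i$ with $z(i)<i$ and $z(i+1)>i+1$. In characteristic zero, every normal orbit closure has rational singularities.

## 1. Introduction

De Negri and Sbarra [DS] asked when the natural generators of a cogenerated Pfaffian ideal form a Gröbner basis for antidiagonal term orders. Cogenerated ideals of minors had been treated for generic matrices in [HT] and for symmetric matrices in [Co]. All these ideals are special cases of one problem: find the equations, Gröbner bases and singularities of the Borel orbit closures in the three classical spaces of matrices.

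For generic matrices this was done by Fulton [Fu] and Knutson–Miller [KM]. For skew-symmetric matrices it was done by Marberg and Pawlowski [MP2]. This paper treats the remaining, symmetric, case.

### Setting

Let $k$ be an algebraically closed field of any characteristic. Let $U=(u_{ab})$ be a generic symmetric $n\times n$ matrix, and let $S=k[u_{ab}]$.

An *antidiagonal* of length $m$ is a sequence of cells $(a_1,b_1),\dots,(a_m,b_m)$ with $a_1<\dots<a_m$ and $b_1>\dots>b_m$. Its monomial is $\prod u_{a_tb_t}$. A term order is *antidiagonal* if the initial monomial of every minor of $U$ is the monomial of its main antidiagonal.

A *condition* is a triple $(p,q,r)$ with $0\le p,q\le n$ and $r\ge0$. We identify it with $(q,p,r)$. It defines two ideals:

- $I(p,q,r)$ is generated by the $(r+1)$-minors of $U$ in the rectangle $[p]\times[q]$.
- $J(p,q,r)$ is generated by the monomials of the antidiagonals of length $r+1$ in that rectangle.

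For a set $\mathcal C$ of conditions, $I_{\mathcal C}$ and $J_{\mathcal C}$ denote the corresponding sums.

A *partial involution* $z$ is a symmetric $0/1$ matrix with at most one $1$ in each row. Let $z(a)$ be the column of the $1$ in row $a$, with $z(a)=\infty$ for a zero row. Put
$$r_z(p,q)=\#\{a\le p: z(a)\le q\},\qquad c_z(p,q)=(p,q,r_z(p,q)).$$
Let $I_z$ and $J_z$ be the ideals given by all the conditions $c_z(p,q)$. The zero set $X_z$ of $I_z$ is a *symmetric matrix Schubert variety*. In characteristic different from $2$, the $X_z$ are exactly the Borel orbit closures in the space of symmetric matrices.

### Previous results

Hamaker, Marberg and Pawlowski [HMP, §6.2] and Marberg and Pawlowski [MP3, §6] conjectured that $I_z$ is prime and that its minors form a Gröbner basis with initial ideal $J_z$. This was checked by computer for $n\le7$ in characteristic zero [MP3]. Recently Marberg, Morales and Yu [MMY] found Gröbner bases, for diagonal orders, when $z$ is vexillary (that is, avoids $2143$). The symmetric determinantal ideals of [EFRW] come from southwest rank conditions and form a different family.

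Pin [Pin] showed that these orbit closures can fail to be normal or Cohen–Macaulay. For example, $z=2143$ is not normal; see [WY, Example 2.6]. Rational singularities were known for vexillary $z$; see [MP1] and the introduction of [MMY]. I know of no earlier classification of the normal $X_z$.

### Main results

**Theorem A.** *For every set $\mathcal C$ of conditions and every antidiagonal term order, $\operatorname{in}(I_{\mathcal C})=J_{\mathcal C}$. Thus the defining minors form a Gröbner basis.*

*More generally, take any expression built from the ideals $I(p,q,r)$ by sums and intersections. Its initial ideal is the same expression in the ideals $J(p,q,r)$. In particular, the ideals $I(p,q,r)$ generate a distributive lattice.*

**Theorem B.** *For every partial involution $z$, the ideal $I_z$ is prime.*

Both theorems descend to arbitrary fields.

Call an index $a$ an *opener*, a *fixed point* or a *closer* of $z$ according as $z(a)>a$, $z(a)=a$ or $z(a)<a$. A *valley* of $z$ is a closer $i$ such that $i+1$ is an opener.

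**Theorem C.** *The variety $X_z$ is normal if and only if $z$ has no valley. If $z$ has no valley and $\operatorname{char}k=0$, then $X_z$ has rational singularities, and so is Cohen–Macaulay.*

Section 7 deduces the corresponding results for $O_n$-orbit closures in the flag variety, and a formula for all orthogonal Grothendieck polynomials. It also gives a negative answer to the closing question of [DS].

### Method

Arguments that rely on squarefree or unmixed initial ideals do not apply here. For $3\times3$ matrices of rank at most one, the initial ideal is
$$(u_{12}^2,\,u_{13}^2,\,u_{23}^2,\,u_{12}u_{13},\,u_{13}u_{23},\,u_{13}u_{22}),$$
and it has the embedded prime $(u_{12},u_{13},u_{22},u_{23})$.

As in [KM], we start from linear ideals and apply one simple reflection at a time. The Demazure recursion for Hilbert series fails for symmetric matrices [WY]. We replace it by an elementary inequality, Lemma 3.

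The inequality uses a variant of the Lascoux–Schützenberger bracket rule. Crystal operators on standard monomials also appear in the work of Price, Stelzer and Yong [PSY]. The use of minimal parabolic subgroups to study singularities of orbit closures follows Brion [Br].

## 2. Conventions

Let $V$ have basis $v_1,\dots,v_n$, and put $V_p=\langle v_1,\dots,v_p\rangle$. Identifying $u_{ab}$ with $v_av_b\in\operatorname{Sym}^2V$ gives an action of $GL(V)$ on $S$. Let $B$ be the stabilizer of all the $V_p$, and let $P_i$ be the stabilizer of the $V_p$ with $p\ne i$.

The generators of $I(p,q,r)$ span the image of the natural map $\Lambda^{r+1}V_p\otimes\Lambda^{r+1}V_q\to S$. So this ideal is $B$-stable. It is $P_i$-stable if the condition *avoids $i$*, meaning $p,q\neq i$. For an ideal $I$, put
$$D_iI=\bigcap_{g\in P_i}gI .$$
This ideal is the largest $P_i$-stable subspace of $I$.

We say that a condition $c$ *implies* $c'$ if $I(c')\subseteq I(c)$ and $J(c')\subseteq J(c)$. By restriction and Laplace expansion,
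$$(p,q,r)\ \text{ implies }\ (p-1,q,r),\ \ (p,q,r+1)\ \text{ and }\ (p+1,q,r+1).\tag{1}$$
The same holds in the second index.

Fix a term order $\prec$ refining the weight $\omega(u_{ab})=(a-b)^2$. It is antidiagonal by the rearrangement inequality.

An *antidiagonal of a monomial* $M$ is an antidiagonal whose monomial divides $M$. Let $\rho_M(p,q)$ be the largest length of such an antidiagonal in $[p]\times[q]$. Then $\rho_M(p,q)=\rho_M(q,p)$, and
$$M\in J(p,q,r)\iff\rho_M(p,q)>r.$$

## 3. Strings of monomials

Fix $i$ with $1\le i<n$. Call the indices $i$ and $i+1$ *special*. We attach a word in brackets to each monomial $M$.

Write $M$ as a product of variables, its *factors*. First *set aside* the largest even power $u_{i,i+1}^{2\kappa}$ dividing $M$. Each occurrence of a special index in a remaining factor is a *letter*. The index $i+1$ is written "(" and the index $i$ is written ")".

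A letter in $u_{t,i}$ or $u_{t,i+1}$, with $t$ not special, has *position* $t$. The other letters come from
$$u_{ii}^{\alpha}\,u_{i,i+1}^{\epsilon}\,u_{i+1,i+1}^{\gamma},\qquad \epsilon\in\{0,1\}.$$
They are called *central* and have position $i+\frac12$.

List the letters by increasing position, with every ")" before every "(" of the same position. Each central factor contributes two consecutive letters. Note that a "(" preceding a ")" has strictly smaller position.

Match brackets in the usual way. The unmatched letters consist of some letters ")" followed by some letters "(". The *height* $h(M)$ is the number of unmatched letters ")".

If there is an unmatched "(", define $eM$ by changing the leftmost one to ")", that is, by changing this index from $i+1$ to $i$. The changed letter is the first "(" in its position. Hence the new word is the word of $eM$, and the matched pairs and set-aside factors are unchanged. The inverse operation changes the rightmost unmatched ")".

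Let $M^\downarrow$ be obtained by changing every unmatched ")". Then $h(M^\downarrow)=0$ and $M=e^{h(M)}M^\downarrow$. The monomials are thus partitioned into *strings* $M^\downarrow,eM^\downarrow,\dots,e^mM^\downarrow$.

In the next two proofs we assign distinct factors of $M$ to the cells of an antidiagonal $D$, and call these factors *used*. We write $D^T$ for the transposed antidiagonal.

**Lemma 1.** *If $eM$ is defined, then $\rho_{eM}(p,q)\ge\rho_M(p,q)$ for all $p,q$. Thus every $J(p,q,r)$ is closed under $e$.*

*Proof.* Let $\xi$ be the letter changed by $e$. Since $\xi$ is unmatched, every ")" to its right has a partner that is also to its right.

Let $D$ be an antidiagonal of $M$ in $[p]\times[q]$. We construct an antidiagonal of $eM$ of the same length in the same rectangle. If the factor of $\xi$ is unused, take $D$. Otherwise, after transposing if necessary, $\xi$ is the column index of a cell $(t,i+1)$.

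If $D$ has no cell in column $i$, replace $(t,i+1)$ by $(t,i)$. So assume that the next cell is $(t',i)$, with $t<t'$. If its factor is set aside, then $t'=i+1$, and we replace $(t,i+1)$ by $(i,i+1)$ using the set-aside square.

Otherwise the column index of $(t',i)$ is a letter $\eta$. Since $\epsilon\le1$, the indices $t,t'$ are not both special, so $\eta$ lies to the right of $\xi$. Let $\xi_1$ be the partner of $\eta$. It lies between $\xi$ and $\eta$.

*Case 1: $\xi_1$ is central.* Then $t\le i+1<t'$. The factor of $eM$ containing $\xi_1$ is $u_{c,i+1}$ with $c$ special. Replace $(t,i+1)$ by $(c,i+1)$.

This can fail only if $t=i+1$ and $D$ contains a cell $(i,t'')$ with $t''>i+1$. In that event, the row index of $(i,t'')$ has a partner $\xi_2\neq\xi_1$ to the right of $\xi$.

- If $\xi_2$ is central, then $eM$ has two central letters "(". So it has a factor $u_{i+1,i+1}$, and we keep $D$.
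- Otherwise $\xi_2$ has a position $t_2$ with $i+1<t_2<t''$. Replace $(i+1,i+1)$ by $(i+1,t_2)$.

*Case 2: $\xi_1$ has a noncentral position $t_1$.* Then $t\le t_1<t'$. If the factor of $\xi_1$ is unused, replace $(t,i+1)$ by $(t_1,i+1)$. Otherwise it is used by the cell $(i+1,t_1)$. Then either $t<t'\le i$ or $i+1<t<t'$.

(a) Suppose $D$ has a cell $(i,t'')$, so that $t''>t_1$. Its row index is a letter other than $\eta$, and it lies to the right of $\xi$. Its partner $\xi_2$ differs from $\xi$ and $\xi_1$, so it has an unused factor. The position $t_2$ of $\xi_2$ satisfies $t\le t_2<t''$. It is noncentral, because $t''\le i$ or $t>i+1$. Replace the cells $(t,i+1)$ and $(i+1,t_1)$ by
$$(\min(t_1,t_2),\,i+1)\quad\text{and}\quad(i+1,\,\max(t_1,t_2)).$$

(b) Suppose $D$ has no cell in row $i$. If $t'<i$, make the replacement
$$D_1,(t,i+1),(t',i),D_2,(i+1,t_1),D_3\ \longmapsto\ D_1,(t,i),D_2^T,(i,t'),(i+1,t_1),D_3 .$$
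Each cell $(a,b)$ of $D_2$ has $t'<a<i$ and $t_1<b<i$. Since $t\le t_1<t'$, the result is an antidiagonal.

If $t>i+1$, make the replacement
$$D_1,(i+1,t_1),D_2,(t,i+1),(t',i),D_3\ \longmapsto\ D_1,(i,t),D_2^T,(t_1,i+1),(t',i),D_3 .$$
Here each cell $(a,b)$ of $D_2$ has $i+1<a<t$ and $i+1<b<t_1$, so the result is again an antidiagonal. In both replacements the only change of factors is $u_{t,i+1}\mapsto u_{t,i}$. ∎

**Lemma 2.** *Suppose that $h(M)=0$, or that $h(M)=1$ and $p=i$. Then*
$$\rho_M(p,i)\le\max\{\rho_M(p,i-1),\ \rho_M(p,i+1)-1\}.$$

*Proof.* Let $D$ be an antidiagonal of $M$ in $[p]\times[i]$. We find either one of the same length in $[p]\times[i-1]$, or a longer one in $[p]\times[i+1]$. We may assume that the first cell of $D$ is $(t,i)$.

First let $p=i$ and $h(M)\le1$. If $D$ misses row $i$, take $D^T$. Otherwise $D$ involves two letters ")", and at least one is matched. After transposing, assume this is the column index of the first cell $(t,i)$. Its partner lies in an unused factor $u_{t_1,i+1}$ with $t_1<t$. Prepend $(t_1,i+1)$.

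Now let $h(M)=0$. If the factor of $(t,i)$ is set aside, then $t=i+1$, and we prepend $(i,i+1)$. Otherwise the column index of $(t,i)$ has a partner, which lies in a factor $u_{t_1,i+1}$ with $t_1<t$. If this factor is unused, prepend $(t_1,i+1)$.

If it is used, then $D$ contains $(i+1,t_1)$, and $t\le i$. There are two cases.

- Suppose $D$ has a cell $(i,t'')$. The partner of its row index lies in an unused factor $u_{t_2,i+1}$ with $t_2<t''$. Prepend $(\min(t_1,t_2),i+1)$, and replace $(i+1,t_1)$ by $(i+1,\max(t_1,t_2))$.
- Suppose $D$ misses row $i$. Write $D=(t,i),D_2,(i+1,t_1),D_3$. Then $D_2^T,(i,t),(i+1,t_1),D_3$ is an antidiagonal of $M$ in $[p]\times[i-1]$ of the same length. ∎

## 4. The inductive step

**Lemma 3.** *Let $W$ be a $P_i$-stable subspace of $S_d$. Then*
$$\dim W\le\#\{\text{monomials }M\text{ of degree }d:\ M^\downarrow\in\operatorname{in}_\prec(W)\}.$$

*Proof.* We define a polynomial $b(M)$ by modifying $M$ in two ways.

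- Replace each set-aside square by $u_{i,i+1}^2-u_{ii}u_{i+1,i+1}$.
- Antisymmetrize each matched pair. That is, put $v_{i+1}\otimes v_i-v_i\otimes v_{i+1}$ in place of $v_{i+1}\otimes v_i$ in the two index slots of the pair.

Interchanging the indices of a matched pair replaces $u_{a,i+1}u_{a',i}$ by $u_{a,i}u_{a',i+1}$. Here $a<a'$, whichever other pairs have been interchanged, because the two letters have different positions. The interchange therefore lowers $\omega$ by $2(a'-a)>0$. Hence $\operatorname{in}_\prec b(M)=M$, and the $b(M)$ form a basis of $S$.

Let $g_\tau\in P_i$ send $v_i$ to $v_i+\tau v_{i+1}$ and fix the other basis vectors. It fixes both the determinant and the antisymmetric tensor above. So it affects only the unmatched letters ")", and
$$g_\tau b(M)=\tau^{h(M)}\,b(M^\downarrow)+(\text{lower powers of }\tau).$$

Take a nonzero $f=\sum c_Mb(M)$ in $W$. Let $h$ be the largest height of a monomial with $c_M\neq0$. The coefficient of $\tau^h$ in $g_\tau f$ belongs to $W$, and it equals
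$$\sum_{h(M)=h}c_M\,b(M^\downarrow).$$
The monomials $M^\downarrow$ in this sum are distinct. So its initial monomial is $M^\downarrow$ for some $M$ with $c_M\ne0$.

Thus the linear map sending $f\in W$ to its coefficients $c_M$ with $M^\downarrow\in\operatorname{in}_\prec(W)$ is injective. ∎

Call $(I,J)$ a *good pair* if $I$ is a homogeneous ideal and $\operatorname{in}(I)=J$ for every antidiagonal order.

Given a set $\mathcal C$ of conditions, form $\partial_i\mathcal C$ as follows:

- keep the conditions that avoid $i$;
- replace $(p,i,r)$, for $p\ne i$, by $(p,i-1,r)$ and $(p,i+1,r+1)$;
- replace $(i,i,r)$ by $(i-1,i-1,r)$, $(i-1,i+1,r+1)$ and $(i+1,i+1,r+2)$.

Lemma 2, applied twice for conditions at $(i,i)$, and Lemma 1 give
$$M^\downarrow\in J_{\mathcal C}\ \Longrightarrow\ M^\downarrow\in J_{\partial_i\mathcal C}\ \Longrightarrow\ M\in J_{\partial_i\mathcal C}.\tag{2}$$

**Proposition 4.** *Let $(H,J_H)$ be a good pair, with $H$ stable under $P_i$ and $J_H$ closed under $e$. Suppose $(H+I_{\mathcal C},\,J_H+J_{\mathcal C})$ is good. Then $(H+I_{\partial_i\mathcal C},\,J_H+J_{\partial_i\mathcal C})$ is good, and*
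$$D_i(H+I_{\mathcal C})=H+I_{\partial_i\mathcal C}.$$

*Proof.* Put $I'=H+I_{\partial_i\mathcal C}$, $J'=J_H+J_{\partial_i\mathcal C}$ and $W=D_i(H+I_{\mathcal C})$. The ideal $I'$ is $P_i$-stable, and it lies in $H+I_{\mathcal C}$ by (1). So $I'\subseteq W$. Also $J'\subseteq\operatorname{in}(I')$ for every antidiagonal order.

If $M^\downarrow\in\operatorname{in}_\prec(W)$, then $M^\downarrow\in J_H+J_{\mathcal C}$. Hence $M\in J'$, by (2) and the hypothesis on $J_H$. Lemma 3 now gives
$$\dim J'_d\le\dim I'_d\le\dim W_d\le\dim J'_d$$
for all $d$. Equality throughout proves both claims. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

**Step 1: adding a linear condition.** *If $(H,J_H)$ is good and $L=I(p,q,0)$, then $(H+L,J_H+L)$ is good.*

Define a weight by $\nu(u_{ab})=1_{a\le p}1_{b\le q}+1_{a\le q}1_{b\le p}$. A monomial lies in $L$ exactly when its weight is positive. Order monomials first by degree, then by $-\nu$, then by $\prec$. The antidiagonal of a minor minimizes $\nu$ by the rearrangement inequality, so this order is antidiagonal.

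In each degree, every monomial outside $L$ is larger than every monomial in $L$. It follows that $\operatorname{in}(H+L)=J_H+L$ for this order. For any other antidiagonal order, $\operatorname{in}(H+L)$ contains $J_H+L$ and has the same Hilbert function.

**Step 2: adding a general condition.** *Let $c=(p,q,r)$ with $p\le q$. Let $(H,J_H)$ be a good pair such that, for every $i<p$, the ideal $H$ is $P_i$-stable and $J_H$ is closed under the operator $e$ for $i$. Then $(H+I(c),J_H+J(c))$ is good.*

If $r\ge p$, then $I(c)=J(c)=0$. Otherwise the assertion holds for the condition $(p-r,q,0)$ by Step 1. It suffices to pass from $(a,q,t)$ to $(a+1,q,t+1)$ when $a<p$. Put
$$\mathcal C_i=\{(i,q,t),\ (a+1,q,t+1)\},\qquad 0\le i\le a .$$
By (1), the ideals $I$ and $J$ of $\mathcal C_a$ are those of $(a,q,t)$. The ideals of $\mathcal C_0$ are those of $(a+1,q,t+1)$. For $1\le i\le a$, the sets $\partial_i\mathcal C_i$ and $\mathcal C_{i-1}$ have the same ideals. Now apply Proposition 4 for $i=a,a-1,\dots,1$.

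**Step 3: sums and intersections.** We show that $(\sum I(c),\sum J(c))$ and $(\bigcap I(c),\bigcap J(c))$ are good, by induction on the number of conditions.

Choose a condition $c=(p,q,r)$ in the family with $p\le q$ and $p$ minimal. Let $H$ be the sum, respectively the intersection, of the other ideals, and define $J_H$ likewise. The other conditions avoid every $i<p$. By induction and Lemma 1, Step 2 applies. This proves the claim for sums.

For intersections, Step 2 and the identity
$$\dim(H\cap I(c))_d=\dim H_d+\dim I(c)_d-\dim(H+I(c))_d$$
show that $H\cap I(c)$ and $J_H\cap J(c)$ have the same Hilbert function. The initial ideal of the first is contained in the second, so they are equal.

**Step 4: general expressions.** Let $E$ be an expression in sums and intersections. Expand it formally by the distributive laws into a sum of intersections $E_-$, and also into an intersection of sums $E_+$. In any lattice of ideals, $E_-(I)\subseteq E(I)\subseteq E_+(I)$. For monomial ideals the three expressions agree. Step 3 gives
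$$E(J)=E_-(J)\subseteq\operatorname{in}E_-(I)\subseteq\operatorname{in}E(I)\subseteq\operatorname{in}E_+(I)\subseteq E_+(J)=E(J).$$
Nested ideals with the same initial ideal are equal, so distributivity follows. ∎

### Proof of Theorem B

From (1) we obtain:
$$c_z(p,q)\text{ is implied by }\begin{cases}c_z(p-1,q)&\text{if }z(p)\le q,\\ c_z(p+1,q)&\text{if }z(p+1)>q.\end{cases}\tag{3}$$
If $z(i)\le z(i+1)$, then for $p=i$ one of the two cases holds for every $q$. So $I_z$ is then generated by its conditions that avoid $i$.

Call $i$ an *ascent* of $z$ if $z(i)<z(i+1)$. Let $s_i$ be the transposition $(i,i+1)$. For an ascent $i$, define
$$z*i=\begin{cases}zs_i&\text{if $i$ and $i+1$ are fixed points,}\\ s_izs_i&\text{otherwise.}\end{cases}$$
The partial involution $y=z*i$ satisfies $r_y\le r_z$ and $r_y\ne r_z$. Moreover $r_y(p,q)=r_z(p,q)$ for $p,q\ne i$.

By Theorem A and Proposition 4, $D_iI_y$ is generated by the conditions in $\partial_i\{c_y(p,q)\}$. Each of these is implied by a condition $c_y(p',q')$ avoiding $i$. Hence
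$$D_iI_{z*i}=I_z.\tag{4}$$

We induct on $\sum_{p,q}r_z(p,q)$. If $z$ has an ascent $i$, then $I_{z*i}$ is prime by induction. By (4), $I_z$ is the vanishing ideal of the irreducible set $P_i\cdot X_{z*i}$, so it is prime.

If $z$ has no ascent, then its entries $1$ are exactly the cells with $a+b=N+1$, for some $N\ge n$. Thus $r_z(p,q)=\max(0,p+q-N)$, and $I_z$ contains the variables $u_{ab}$ with $a+b\le N$. The first row of every defining minor consists of such variables. So $I_z$ is generated by variables and is prime. ∎

## 6. Proof of Theorem C

Write $R_z=S/I_z$. By Theorem B, this is the coordinate ring of $X_z$.

### 6.1 Cohomology on $P_i/B$

A $B$-module $N$ defines a vector bundle $\mathcal L(N)$ on $P_i/B\cong\mathbb P^1$. Our modules are graded with finite-dimensional pieces, and we work one degree at a time. Write $H_i^j(N)$ for the cohomology of $\mathcal L(N)$. Let $\mathbf D_i=R\Gamma(P_i/B,\mathcal L(-))$, viewed as a functor on the derived category of $B$-modules. Put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, where $\varepsilon_a$ is the weight of $v_a$.

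We use the following standard facts [Ja, I.3–I.5 and II.5].

- The character $k_\lambda$ gives the line bundle $\mathcal O(\lambda_{i+1}-\lambda_i)$. The character $k_{\alpha_i}$ gives the canonical bundle.
- If $N'$ is a $P_i$-module, then $H^j_i(N'\otimes N)=N'\otimes H^j_i(N)$.
- For a $B$-stable ideal $I$, we have $H_i^0(I)=D_iI$.

Say that $N$ has *type $d$* if $\mathcal L(N)$ is a direct sum of copies of $\mathcal O(-d)$. Equivalently, $N\cong N'\otimes k_\lambda$, where $N'$ is a $P_i$-module and $\lambda_i-\lambda_{i+1}=d$. Therefore
$$\mathbf D_iN=0\ \text{ in type }1,\qquad \mathbf D_iN\cong(N\otimes k_{-\alpha_i})[-1]\ \text{ in type }2.\tag{5}$$
The second isomorphism is $S$-linear when $N$ is a $B$-equivariant $S$-module.

**Lemma 5.** *If $\mathcal C$ has no condition at $(i,i)$, then $H^1_i(I_{\mathcal C})=0$, and $I_{\mathcal C}/D_iI_{\mathcal C}$ has type $1$.*

*Proof.* The module $\Lambda^{r+1}V_i$ has the submodule $\Lambda^{r+1}V_{i-1}$, of type $0$. The quotient is $\Lambda^rV_{i-1}\otimes k_{\varepsilon_i}$, of type $1$. Hence $H_i^1$ vanishes on $S\otimes\Lambda^{r+1}V_p\otimes\Lambda^{r+1}V_q$ whenever $(p,q)\ne(i,i)$.

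A sum of such modules surjects onto $I_{\mathcal C}$, and $H^1_i$ is right exact. So $H^1_i(I_{\mathcal C})=0$. It follows that $I_{\mathcal C}/D_iI_{\mathcal C}$ has no cohomology. A bundle on $\mathbb P^1$ with no cohomology is a sum of copies of $\mathcal O(-1)$. ∎

The next lemma measures the failure of the Demazure recursion.

**Lemma 6.** *Let $y$ be a partial involution. Let $K$ be the ideal given by the conditions $c_y(p,q)$ with $(p,q)\ne(i,i)$. Then*
$$H^1_i(I_y)\cong(I_y/K)\otimes k_{-\alpha_i}.$$
*This module is zero unless $i$ is an opener and $i+1$ is a closer of $y$.*

*Proof.* If $y(i)\le i$ or $y(i+1)>i$, then $K=I_y$ by (3). By Lemma 5 and (5), it remains to show that $N=I_y/K$ has type $2$.

Put $r=r_y(i,i)$. The $(r+1)$-minors in $[i]\times[i]$ that miss row $i$ or column $i$ lie in $K$. So $N$ is a quotient of $S\otimes(\Lambda^rV_{i-1})^{\otimes2}\otimes k_{2\varepsilon_i}$, which has type $2$. Every line bundle summand of $\mathcal L(N)$ therefore has degree at least $-2$.

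Call $\lambda_i-\lambda_{i+1}$ the *$i$-weight* of a vector of weight $\lambda$. The degree of $\mathcal L(N_d)$ is minus the sum of the $i$-weights of $N_d$. It suffices to prove that their average is at least $2$.

Let $\mathcal C$ be the set of conditions defining $K$. By Theorem A, the weights of $N$ are those of the monomials in $J_y\setminus J_{\mathcal C}$. In a string with $m+1$ elements, the monomial of height $h$ has $i$-weight $2h-m$. So a segment of heights $c,\dots,m$ has average $i$-weight $c$.

By Lemma 1, $J_{\mathcal C}$ meets each string in such a segment, or not at all. Sum over the strings of degree $d$ that it meets. Riemann–Roch and Lemma 5 give
$$\dim(D_iK)_d=\chi(\mathcal L(K_d))=\sum(m+1-c)(1-c).$$
On the other hand, $\operatorname{in}(D_iK)=J_{\partial_i\mathcal C}$ by Proposition 4. By (2), this ideal contains every string with $c=0$. So the sum has no negative term. Thus, if $J_{\mathcal C}$ meets a string, it contains all elements of positive height in that string.

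By Lemma 2 with $p=i$, every monomial of $J_y$ of height at most $1$ lies in $J_{\mathcal C}$. Hence a string that meets $J_y\setminus J_{\mathcal C}$ has an element of height at least $2$ outside $J_{\mathcal C}$. Such a string is disjoint from $J_{\mathcal C}$. It therefore meets $J_y$ in a segment of heights $c,\dots,m$ with $c\ge2$, whose average $i$-weight is at least $2$. ∎

Let $i$ be an ascent of $z$, and let $y=z*i$. By (4) and Lemma 6, there is an exact sequence of $R_z$-modules
$$0\to R_z\to R'\to I_y/K\to0,\qquad R'=H^0_i(R_y)=\Gamma(P_i\times^BX_y,\mathcal O).\tag{6}$$
Also $H^1_i(R_y)=0$, because $R_y$ is a quotient of $S$. The ring $R'$ is a domain and is finite over $R_z$. It is normal if $X_y$ is normal.

### 6.2 A valley prevents normality

Suppose $z(i)=a<i$ and $z(i+1)=d>i+1$. Then $i$ is an ascent, and we use (6) with $y=z*i$.

Since $r_y(i-1,i)<r_z(i-1,i)$, the ideal $K$ strictly contains $I_z$. So $I_y/K$ is a torsion $R_z$-module, and $R'$ lies in the normalization of $R_z$.

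Form a partial involution $w$ from $z$ by making $i$ and $i+1$ fixed points and pairing $a$ with $d$. If $d=\infty$, put $w(a)=\infty$. Then $w*i$ has the nested pairs $(a,d),(i,i+1)$ where $y$ has the crossing pairs $(a,i+1),(i,d)$. Hence $r_{w*i}\le r_y$, with equality at $(i,i)$.

The functions $r_w$ and $r_{w*i}$ differ only at $(i,i)$, where $r_w$ is larger by one. So $K$ vanishes at the matrix $w$, and $I_y$ does not. Thus $I_y/K$ has a nonzero stalk at $w$, and $X_z$ is not normal at $w$.

### 6.3 The converse

Call a variety *nice* if it is normal and, when $\operatorname{char}k=0$, has rational singularities. We use the following theorem of Kovács [Ko, Theorem 1]. In characteristic zero, let $\pi:Y\to X$ be a morphism of varieties such that $Y$ has rational singularities and $\mathcal O_X\to R\pi_*\mathcal O_Y$ has a left inverse. Then $X$ has rational singularities.

This gives a descent principle.

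> **(∗)** If $X_x$ is nice and $\mathbf D_i\mathbf D_{i+1}\cdots\mathbf D_mI_x=I_z$, compatibly with the maps to $S$, then $X_z$ is nice.

Indeed, $Y=P_i\times^B\cdots\times^BP_m\times^BX_x$ is a locally trivial bundle with fibre $X_x$ over a smooth projective variety, so it is nice. The hypothesis gives
$$R\Gamma(Y,\mathcal O_Y)=\mathbf D_i\cdots\mathbf D_mR_x=R_z.$$
So $R_z$ is normal, and Kovács's theorem applies to $Y\to X_z$.

Let $z$ have no valley. We prove that $X_z$ is nice by induction on $\sum r_z(p,q)$. If $z$ has no ascent, then $X_z$ is a linear space. Otherwise there are two cases. Write O, F and C for opener, fixed point and closer.

**Case 1: no closer of $z$ is immediately followed by a fixed point.**

Let $i$ be the last ascent, and put $y=z*i$. The pair $(i,i+1)$ has pattern OO, CC, FO or FF in $z$. In $y$ the pattern is OO, CC, OF or OC, respectively, and all other indices keep their kind. For the pattern FF, the index $i+2$ is not an opener, since $i+1$ is not an ascent. So in every case $y$ has no valley, and $X_y$ is nice.

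For the first three patterns, $H^1_i(I_y)=0$ by Lemma 6, and (∗) applies.

For the pattern FF, the functions $r_y$ and $r_z$ differ only at $(i,i)$, so $K=I_z$. By (6), $R'/R_z\cong I_y/I_z$ is a torsion-free $R_z$-module. An element of the normalization of $R_z$ lies in the normal domain $R'$. Its class in $R'/R_z$ is torsion, hence zero. So $R_z$ is normal. In characteristic zero, the normalized trace splits $R_z\to R'$, and Kovács's theorem applies to $P_i\times^BX_y\to X_z$.

**Case 2: some closer $i$ is followed by a fixed point $i+1$.**

Choose $m\ge i$ maximal such that $i+2,\dots,m+1$ are openers. Slide the closer to the right by putting
$$z_i=z,\qquad z_{j+1}=z_j*j\quad(i\le j\le m).$$
In $z_{j+1}$, the index $i$ is fixed, the indices $i+1,\dots,j$ are openers, and $j+1$ is a closer whose partner is less than $i$.

The intermediate $z_j$ may have valleys, but $z_{m+1}$ has none. So $X_{z_{m+1}}$ is nice. By (∗), it suffices to prove that $\mathbf D_i\cdots\mathbf D_mI_{z_{m+1}}=I_z$.

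By (4), there are distinguished triangles
$$I_{z_j}\to\mathbf D_jI_{z_{j+1}}\to A_j[-1],\qquad A_j=H^1_j(I_{z_{j+1}}).$$
Lemma 6 gives $A_i=0$. So it is enough to show that
$$\mathbf D_i\cdots\mathbf D_{j-1}A_j=0\qquad(i<j\le m).\tag{7}$$

Fix $j$. Let $\mathcal W$ be the set of conjugates of $z_{j+1}$ by permutations of $\{i+1,\dots,j\}$. There is a number $r$ such that every $w\in\mathcal W$ satisfies
$$r_w(p,q)=r\quad(i\le p,q\le j),\qquad r_w(j,j+1)=r+1 .$$
For $i\le g\le j$, let $L(w,g)$ be the ideal given by the conditions $c_w(p,q)$ with $(p,q)$ outside the square $\{g+1,\dots,j\}^2$. Lemma 6 says that
$$A_j=\bigl(L(z_{j+1},j)/L(z_{j+1},j-1)\bigr)\otimes k_{-\alpha_j}.$$
Thus (7) follows from the next claim, with $\ell=j-1$ and $\lambda=-\alpha_j$.

**Claim.** *Let $i\le\ell<j$, $\ell\le g\le j$ and $w\in\mathcal W$. If $\lambda_i=\dots=\lambda_\ell=\lambda_{\ell+1}+1$, then*
$$\mathbf D_i\cdots\mathbf D_\ell\bigl(L(w,g)\otimes k_\lambda\bigr)=0.$$

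*Proof.* Put $L=L(w,g)$. We induct on $\ell$.

Let $\ell=i$. By (3), $c_w(i,q)$ is implied by $c_w(i-1,q)$ if $q\ge i$, and by $c_w(i+1,q)$ if $q<i$. These conditions lie outside the square. So $L$ is generated by conditions avoiding $i$, and is $P_i$-stable. Then $L\otimes k_\lambda$ has type $1$, and (5) applies.

Now let $\ell>i$, and put $L'=D_\ell L$. The condition $c_w(\ell,\ell)$ can be dropped from the definition of $L$, because it is implied by $c_w(\ell+1,\ell)$. With respect to $P_\ell$, the module $L'\otimes k_\lambda$ has type $1$. By Lemma 5, $(L/L')\otimes k_\lambda$ has type $2$. Hence
$$\mathbf D_\ell(L\otimes k_\lambda)\cong\bigl((L/L')\otimes k_{\lambda-\alpha_\ell}\bigr)[-1].$$
The weight $\lambda-\alpha_\ell$ satisfies the hypothesis for $\ell-1$. By induction, it suffices to show that $L'=L(w',g')$ for some $w'\in\mathcal W$ and $g'\ge\ell-1$.

Let $\mathcal C'$ be the set of defining conditions of $L$ that avoid $\ell$. By Proposition 4, $L'$ is given by $\mathcal C'$ together with the conditions
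$$(\ell-1,q,r_w(\ell,q))\quad\text{and}\quad(\ell+1,q,r_w(\ell,q)+1),\qquad q\neq\ell .$$
The first is implied by $c_w(\ell-1,q)\in\mathcal C'$. The second is implied by $c_w(\ell+1,q)$, which belongs to $\mathcal C'$ unless $(\ell+1,q)$ lies in the square. In that event the second condition is $(\ell+1,q,r+1)$, and it is implied by $c_w(j,j+1)\in\mathcal C'$. Hence $L'=I_{\mathcal C'}$.

Choose $w'\in\{w,s_\ell ws_\ell\}$ with $w'(\ell)\le w'(\ell+1)$. It has the same conditions avoiding $\ell$ as $w$. By (3), each $c_{w'}(\ell,q)$ is implied by one of $c_{w'}(\ell\pm1,q)$.

- If $g>\ell$, these conditions lie outside the square, so $L'=L(w',g)$.
- If $g=\ell$, then $L(w',\ell-1)$ is given by $\mathcal C'$ and the conditions $c_{w'}(\ell,q)$ with $q\notin\{\ell,\dots,j\}$. The latter are implied by members of $\mathcal C'$, so $L'=L(w',\ell-1)$.

This proves the claim and completes the proof of Theorem C. ∎

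## 7. Consequences

### Orthogonal orbit closures

Let $\operatorname{char}k\neq2$, and fix a nondegenerate symmetric form $\beta$ on $k^n$. The closures of the $O_n$-orbits in the flag variety are the sets
$$Y_z=\{F_\bullet:\ \operatorname{rank}(\beta|_{F_p\times F_q})\le r_z(p,q)\ \text{ for all }p,q\},$$
where $z$ runs over the involutions in $S_n$.

**Corollary 7.** *These rank conditions define $Y_z$ as a reduced scheme. It is normal if and only if there is no $i$ with $z(i)<i$ and $z(i+1)>i+1$. In characteristic zero, it is normal if and only if it has rational singularities.*

*Proof.* The variety of bases of $k^n$ maps smoothly onto the flag variety. By taking Gram matrices, it also maps smoothly onto the invertible symmetric matrices. The rank conditions on the two sides pull back to the same subscheme. Now apply Theorems B and C. The non-normal point $w$ of §6.2 is invertible when $z$ is. ∎

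### Orthogonal Grothendieck polynomials

Give $u_{ab}$ the character $t_at_b$. Put $\mu_{ab}=2$ for $a<b$ and $\mu_{aa}=1$. Let $\mathcal M_z$ be the finite set of monomials $M=\prod_{a\le b}u_{ab}^{m_{ab}}$ such that $m_{ab}\le\mu_{ab}$ for all $a\le b$ and $\rho_M\le r_z$.

**Corollary 8.** *The $K$-polynomial of $X_z$, that is, its multigraded Hilbert series times $\prod_{a\le b}(1-t_at_b)$, equals*
$$\sum_{M\in\mathcal M_z}\ \prod_{a\le b}(t_at_b)^{m_{ab}}\prod_{m_{ab}<\mu_{ab}}(1-t_at_b).$$

*Proof.* By Theorems A and B, the monomials with $\rho_M\le r_z$ form a basis of the coordinate ring. The function $\rho_M$ depends only on the truncated exponents $\min(m_{ab},\mu_{ab})$. Group the monomials by their truncations and sum. ∎

Up to a change of variables and a normalizing factor, this is the orthogonal Grothendieck polynomial of [MP1]. The formulas in [MP1, MMY] apply to vexillary $z$.

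Marberg and Pawlowski [MP3, §7] proved that these polynomials have stable limits, assuming that $I_z$ is always the vanishing ideal of $X_z$. Theorem B removes this assumption, which settles [MP1, Problem 5.3].

### The question of De Negri and Sbarra

The paper [DS] ends by asking for a term order in which the natural generators of every cogenerated Pfaffian ideal form a Gröbner basis. In contrast with Theorem A, no such order exists. The ideal of [DS, Example 2.1] shows this once the matrix is enlarged.

**Proposition 9.** *Let $(x_{ab})$ be a generic skew-symmetric matrix of size $n\ge7$. The natural generators of the ideal cogenerated by $[1,2,4,5]$ are not a Gröbner basis for any term order.*

*Proof.* Put $(y_1,y_2,y_3)=(x_{23},-x_{13},x_{12})$. The natural generators are the Pfaffians of size at least $6$ and
$$f_b=[1,2,3,b]=y_1x_{1b}+y_2x_{2b}+y_3x_{3b},\qquad 4\le b\le n.$$
There are at least four $f_b$. So two of them, say $f_b$ and $f_c$, have initial terms $y_ax_{ab}$ and $y_ax_{ac}$ with the same $a$.

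The element $x_{ac}f_b-x_{ab}f_c$ of the ideal is nonzero. It does not involve $y_a$, and it involves only the indices $1,2,3,b,c$. Every term of every other natural generator involves a further index. So no initial term of a natural generator divides its initial term. ∎

Two questions are not settled here: which non-normal $X_z$ are Cohen–Macaulay, and the primary decomposition of $J_z$ conjectured in [MP3].

## References

- [Br] M. Brion, *On orbit closures of spherical subgroups in flag varieties*, Comment. Math. Helv. 76 (2001), 263–299.
- [Co] A. Conca, *Gröbner bases of ideals of minors of a symmetric matrix*, J. Algebra 166 (1994).
- [DS] E. De Negri and E. Sbarra, *Gröbner bases of ideals cogenerated by Pfaffians*, arXiv:1006.3219.
- [EFRW] L. Escobar, A. Fink, J. Rajchgot and A. Woo, *Gröbner bases, symmetric matrices, and type C Kazhdan–Lusztig varieties*, arXiv:2104.09589.
- [Fu] W. Fulton, *Flags, Schubert polynomials, degeneracy loci, and determinantal formulas*, Duke Math. J. 65 (1992).
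- [HMP] Z. Hamaker, E. Marberg and B. Pawlowski, *Involution pipe dreams*, arXiv:1911.12009.
- [HT] J. Herzog and N. V. Trung, *Gröbner bases and multiplicity of determinantal and Pfaffian ideals*, Adv. Math. 96 (1992).
- [Ja] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.
- [KM] A. Knutson and E. Miller, *Gröbner geometry of Schubert polynomials*, Ann. of Math. 161 (2005), 1245–1318.
- [Ko] S. Kovács, *A characterization of rational singularities*, Duke Math. J. 102 (2000).
- [MMY] E. Marberg, A. H. Morales and T. Yu, *Bumpless pipe dreams for involutions and shifted plane partitions*, arXiv:2611.19371.
- [MP1] E. Marberg and B. Pawlowski, *K-theory formulas for orthogonal and symplectic orbit closures*, Adv. Math. 372 (2020).
- [MP2] E. Marberg and B. Pawlowski, *Gröbner geometry for skew-symmetric matrix Schubert varieties*, arXiv:2010.00653.
- [MP3] E. Marberg and B. Pawlowski, *Ideal transition systems*, arXiv:2412.17320.
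- [Pin] S. Pin, *Adhérences d'orbites des sous-groupes de Borel dans les espaces symétriques*, thesis, Grenoble, 2001.
- [PSY] A. Price, A. Stelzer and A. Yong, *Gröbner crystal structures*, arXiv:2510.07560.
- [WY] B. Wyser and A. Yong, *Polynomials for symmetric orbit closures in the flag variety*, arXiv:1310.7271.
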